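\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Xh}{{\widehat X}}
\newcommand{\Zh}{{\widehat Z}}
\newcommand{\ut}{{\underline t}}
\newcommand{\us}{{\underline s}}
\newcommand{\ot}{{\overline t}}
\newcommand{\os}{{\overline s}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[A short proof of order $3/4$ for SDEs with discontinuous drift]
{A short proof of the strong order $3/4$ for SDEs with discontinuous drift coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller-Gronbach and Yaroslavtseva proved that a transformed quasi-Milstein
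scheme has $L_p$-error rate at least $3/4$, for every $p\in[1,\infty)$, for
scalar stochastic differential equations with piecewise smooth coefficients and
a possibly discontinuous drift. We give a short, self-contained proof of this
theorem. The error is controlled by the distance by which the scheme overshoots
a point of non-differentiability within one step. An integration by parts and
the formulas of Tanaka and It\^o bound the time integrals of the first and third
power of this overshoot, and the Cauchy--Schwarz inequality then gives the sharp
rate. The argument needs no occupation time estimates, no Markov property and no
induction over moments. It also removes the non-degeneracy assumption from the
accompanying theorem on Lipschitz continuous coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $x_0\in\R$, let $\mu,\sigma\colon\R\to\R$ and let $W$ be a scalar Brownian
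motion. We are concerned with the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\begin{aligned}
dX_t&=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\in[0,1],\\
X_0&=x_0,
\end{aligned}
\end{equation}
and with the question of how well $X_1$ can be recovered in $L_p$ from $n$
values of $W$ if $\mu$ has jumps. The usual setting for this question is the
following.
\begin{itemize}
\item[(A1)] For some $k\in\N$ and real numbers $\xi_1<\dots<\xi_k$, the function
$\mu$ is Lipschitz continuous on each component of
$\R\setminus\{\xi_1,\dots,\xi_k\}$.
\item[(A2)] The function $\sigma$ is globally Lipschitz continuous and vanishes
at none of the points $\xi_1,\dots,\xi_k$.
\end{itemize}
Leobacher and Sz\"olgyenyi \cite{LS16,LS17} showed that \eqref{sde} then has a
unique strong solution, and they obtained the $L_2$-error rate $1/2$ by
transforming the jumps away. In \cite{MGY20} the rate $1/2$ was established in
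every $L_p$ for the Euler--Maruyama scheme itself. The first higher rate is due
to M\"uller-Gronbach and Yaroslavtseva \cite{MGY}, who added the assumption
\begin{itemize}
\item[(A3)] On each component of $\R\setminus\{\xi_1,\dots,\xi_k\}$, both $\mu$
and $\sigma$ have a Lipschitz continuous derivative.
\end{itemize}
The purpose of this paper is a simpler proof of their main result.

\begin{theorem}[{\cite[Theorem 1]{MGY}}]\label{T1}
Under (A1) to (A3) there are measurable functions $\varphi_n\colon\R^n\to\R$,
$n\in\N$, such that for every $p\in[1,\infty)$,
\[
\sup_{n\in\N}\,n^{3/4}\cdot
\EE\bigl[|X_1-\varphi_n(W_{1/n},W_{2/n},\dots,W_1)|^p\bigr]^{1/p}<\infty.
\]
\end{theorem}

As in \cite{MGY}, a bi-Lipschitz change of variables reduces Theorem~\ref{T1} to
equations whose coefficients have kinks but no jumps. More precisely, the new
coefficients satisfy the following two conditions.
\begin{itemize}
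\item[(B1)] Both $\mu$ and $\sigma$ are globally Lipschitz continuous.
\item[(B2)] For $f\in\{\mu,\sigma\}$ there is a finite, possibly empty, set
$E_f\subset\R$ such that $f$ has a Lipschitz continuous derivative on each
component of $\R\setminus E_f$.
\end{itemize}
Let $\delta_f$ be equal to $f'$ where this derivative exists and equal to $0$
elsewhere. The time-continuous quasi-Milstein scheme $\Xh_n$ of \cite{MGY}
starts at $\Xh_{n,0}=x_0$ and is given by
\begin{equation}\label{scheme}
\begin{aligned}
\Xh_{n,t}=\Xh_{n,i/n}&+\mu(\Xh_{n,i/n})\,(t-i/n)
+\sigma(\Xh_{n,i/n})\,(W_t-W_{i/n})\\
&+\tfrac12(\sigma\delta_\sigma)(\Xh_{n,i/n})\,
\bigl((W_t-W_{i/n})^2-(t-i/n)\bigr)
\end{aligned}
\end{equation}
for $i\in\{0,\dots,n-1\}$ and $t\in(i/n,(i+1)/n]$.

\begin{theorem}\label{T2}
Under (B1) and (B2) we have, for every $p\in[1,\infty)$,
\[
\sup_{n\in\N}\,n^{3/4}\cdot\EE\bigl[|X_1-\Xh_{n,1}|^p\bigr]^{1/p}<\infty.
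\]
If $E_\sigma=\emptyset$, then $n^{3/4}$ can be replaced by $n$.
\end{theorem}

This is \cite[Theorem 2]{MGY} without its third hypothesis (B3), which requires
that $\sigma$ has no zero in $E_\mu\cup E_\sigma$.

The difficulty lies in the times $t$ at which a kink $\xi$ separates $\Xh_{n,t}$
from the value $\Xh_{n,\ut}$ at the preceding grid point $\ut$. In \cite{MGY}
the Taylor remainders of $\mu$ and $\sigma$ at such times are bounded by the
full increment of the scheme, which leads to the integrals
\[
\int_0^1|\Xh_{n,t}-\Xh_{n,\ut}|^q\cdot
1_{\{(\Xh_{n,t}-\xi)(\Xh_{n,\ut}-\xi)\le0\}}\,dt,\qquad q\in\{1,2\}.
\]
Estimating them is the main work of that paper. It takes a Markov property of
the scheme, an occupation time estimate, a reflection of time at the grid points
combined with Gaussian tail bounds, and two nested inductions over moments; see
\cite[Lemmas 5--8 and Proposition 1]{MGY}. The later extensions to adaptive step
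sizes \cite{Y21}, to jump-diffusions \cite{PSS} and to systems \cite{R25} also
rest on occupation time estimates and on non-degeneracy at the exceptional
points, and \cite{R25} yields the rate $3/4-\varepsilon$. Other techniques give
rates above $1/2$ for additive noise and a drift of Sobolev regularity
\cite{DGL,NS21}, again with a loss of $\varepsilon$. See \cite{MGY24} for a
survey.

We use the fact that, up to a quadratic term, the Taylor remainder is already
bounded by the \emph{overshoot} $|\Xh_{n,t}-\xi|$. Within one step, the overshoot
is a convex function of $\Xh_{n,t}$ that starts from zero, so stochastic
calculus applies to it directly. Let $I_q$ denote the time integral of its
$q$-th power. After an integration by parts, Tanaka's formula shows that $I_1$
is at most of order $n^{-1}$. It\^o's formula shows that $I_3$ is at most of
order $n^{-1}I_1+n^{-2}$. Hence $I_2\le(I_1I_3)^{1/2}$ is at most of order
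$n^{-3/2}$, and its square root gives the rate $3/4$. All moments are covered at
once, and no lower bound on $|\sigma|$ is needed. In place of the polynomial
bump functions of \cite{MGY} we also use a transformation in exponential form,
which is invertible without any smallness condition.

Several ingredients are taken from earlier work. The scheme, the reduction to
(B1) and (B2), and the outline of the final Gronwall argument are those of
\cite{MGY}, where Tanaka's formula also appears, as a step towards the
occupation time estimate. The removal of jumps by a change of variables is due
to \cite{LS16,LS17} in this context and goes back to \cite{Z74}; our
transformation is a variant of the classical scale function. Writing the error
of a Riemann sum as a stochastic integral is a standard device, compare
\cite{A19}. The overshoot is familiar as the summand of the discrete local time
in the discrete Tanaka formula, see e.g.\ \cite{DOS,PP}. What we have not found
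in the literature is the passage from $I_1$ through $I_3$ to $I_2$ and its use
for the quasi-Milstein scheme.

Section~\ref{Not} fixes the notation and states the textbook results that we
use. Sections~\ref{QM} and~\ref{TF} contain versions of Theorems~\ref{T2}
and~\ref{T1} that are uniform in time, and Section~\ref{Disc} comments on them.
The scheme is analysed in Section~\ref{Proofs}, and the properties of the
transformation are checked in Section~\ref{Lem}.

\section{Notation and standard facts}\label{Not}

We work on a probability space $(\Omega,\F,\PP)$ with a filtration
$(\F_t)_{t\in[0,1]}$ that satisfies the usual conditions and for which $W$ is a
Brownian motion. We write $x^+=\max(x,0)$, $\|f\|_\infty$ for the supremum norm
of a function or a path, and $\|V\|_{L_p}=\EE[|V|^p]^{1/p}$. The letter $c$
denotes finite constants that may change from line to line. They may depend on
$p$ and on the equation, but not on $n$ or $t$.

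For random variables $V$ that depend on $n\in\N$, and possibly on $t\in[0,1]$,
we write
\[
V=O(n^{-\gamma})\quad\text{if}\quad
\sup_{n,t}\,n^\gamma\,\|V\|_{L_p}<\infty\ \text{ for every }p\in[1,\infty).
\]
By Minkowski's inequality, such a bound is preserved under finite sums and under
integration over $t\in[0,1]$. Since all $p$ are included, such bounds can also
be multiplied, by H\"older's inequality, and raised to positive powers.

We use the following three facts.
\begin{itemize}
\item[(F1)] (Burkholder--Davis--Gundy inequality \cite[Chapter IV, \S4]{RY},
combined with the inequalities of Cauchy--Schwarz and Minkowski.) For $p\ge2$
there is $c_p<\infty$ such that for all progressively measurable processes $u,v$
with bounded paths and all $t\in[0,1]$,
\begin{align*}
\Bigl\|\sup_{s\le t}\Bigl|\int_0^su_r\,dr+\int_0^sv_r\,dW_r\Bigr|\Bigr\|_{L_p}^2
&\le c_p\,\Bigl\|\int_0^t(u_s^2+v_s^2)\,ds\Bigr\|_{L_{p/2}}\\
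&\le c_p\int_0^t\bigl(\|u_s\|_{L_p}^2+\|v_s\|_{L_p}^2\bigr)\,ds.
\end{align*}
\item[(F2)] (Tanaka's formula \cite[Theorem VI.1.2]{RY}.) For a continuous
semimartingale $Y$ and $\xi\in\R$, the process
$(Y_t-\xi)^+-\int_0^t1_{\{Y_s>\xi\}}\,dY_s$ is continuous and non-decreasing.
\item[(F3)] (It\^o's formula \cite[Theorem VI.1.5 and Corollary VI.1.6]{RY}.)
Let $F\in C^1(\R)$, and let $f$ be a locally bounded Borel function with
$F'(y)-F'(x)=\int_x^yf(z)\,dz$ for all $x<y$. Then every continuous
semimartingale $Y$ satisfies
\[
dF(Y_t)=F'(Y_t)\,dY_t+\tfrac12f(Y_t)\,d\langle Y\rangle_t.
\]
\end{itemize}

\section{The quasi-Milstein scheme for Lipschitz continuous coefficients}\label{QM}

Under (B1), the SDE \eqref{sde} has a unique strong solution $X$, and
\begin{equation}\label{mom}
\EE\bigl[\|X\|_\infty^p\bigr]<\infty\quad\text{for every }p\in[1,\infty),
\end{equation}
see \cite[Sections 2.3 and 2.4]{Mao}. Theorem~\ref{T2} is contained in the
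following estimate for the whole path of the scheme \eqref{scheme}, which is
proved in Section~\ref{Proofs}.

\begin{theorem}\label{T3}
Under (B1) and (B2),
\begin{equation}\label{rate34}
\|X-\Xh_n\|_\infty=O(n^{-3/4}).
\end{equation}
If moreover $E_\sigma=\emptyset$, then
\begin{equation}\label{rate1}
\|X-\Xh_n\|_\infty=O(n^{-1}).
\end{equation}
\end{theorem}

\section{A method of order $3/4$ for a discontinuous drift coefficient}\label{TF}

In this section $\mu$ and $\sigma$ satisfy (A1) to (A3), and $X$ is the strong
solution of \eqref{sde}, see \cite[Theorem 2.2]{LS16}.

Let $\Pc$ be the vector space of all $f\colon\R\to\R$ for which there is a
finite set $E$ such that $f$ has a bounded and Lipschitz continuous derivative
on each component of $\R\setminus E$. Nothing is required at the points of $E$,
so $\mu,\sigma\in\Pc$. We call $g\in\Pc$ \emph{admissible} if $g$ vanishes
outside a bounded set and
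\[
\mu+\tfrac12g\sigma^2\ \text{ is continuous on }\R.
\]

Admissible functions exist. Indeed, by (A1) and (A2) the function
$-2\mu/\sigma^2$ is defined near each $\xi_i$ and has finite one-sided limits
there. Take any $g$ with bounded support that consists of finitely many affine
pieces, is continuous off $\{\xi_1,\dots,\xi_k\}$, and has at each $\xi_i$ the
same value and the same one-sided limits as $-2\mu/\sigma^2$. For instance, if
$\mu=1_{[0,\infty)}$ and $\sigma=1$, one can take
$g(x)=-2(1-x)\,1_{[0,1]}(x)$.

Fix an admissible $g$, let $G\colon\R\to\R$ be any function with
\begin{equation}\label{G}
G'(x)=\exp\Bigl(\int_{-\infty}^xg(y)\,dy\Bigr),\quad x\in\R,
\end{equation}
and put $Z_t=G(X_t)$. The following lemma is proved in Section~\ref{Lem}.

\begin{lemma}\label{trans}
The function $G$ is a bijection of $\R$ with a Lipschitz continuous inverse, and
the functions
\[
\widetilde\mu=\bigl(G'\cdot(\mu+\tfrac12g\sigma^2)\bigr)\circ G^{-1},\qquad
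\widetilde\sigma=(G'\cdot\sigma)\circ G^{-1}
\]
satisfy (B1) and (B2).
\end{lemma}

Fact (F3) with $F=G$ and $f=gG'$ gives
\begin{equation}\label{sdeZ}
dZ_t=\widetilde\mu(Z_t)\,dt+\widetilde\sigma(Z_t)\,dW_t,\qquad Z_0=G(x_0).
\end{equation}
Let $\Zh_n$ be the scheme \eqref{scheme} for this equation, that is, with
$\widetilde\mu,\widetilde\sigma,G(x_0)$ in place of $\mu,\sigma,x_0$.

\begin{theorem}\label{T4}
Under (A1) to (A3),
\[
\|X-G^{-1}\circ\Zh_n\|_\infty=O(n^{-3/4}).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{trans} we have
$\|X-G^{-1}\circ\Zh_n\|_\infty\le c\,\|Z-\Zh_n\|_\infty$, and Theorem~\ref{T3}
applies to \eqref{sdeZ}.
\end{proof}

By \eqref{scheme}, $G^{-1}(\Zh_{n,1})$ is a measurable function of
$W_{1/n},\dots,W_1$ that does not depend on $p$. Thus Theorem~\ref{T4} implies
Theorem~\ref{T1}.

\begin{rem}
Theorem~\ref{T4} also covers the particular method of \cite[Theorem 4]{MGY},
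which uses
\[
G(x)=x+\sum_{i=1}^k\alpha_i\,(x-\xi_i)\,|x-\xi_i|\,
\phi\Bigl(\frac{x-\xi_i}{\nu}\Bigr),\qquad
\alpha_i=\frac{\mu(\xi_i-)-\mu(\xi_i+)}{2\sigma^2(\xi_i)}.
\]
Here $\phi(x)=(1-x^2)^4\,1_{[-1,1]}(x)$, and $\nu>0$ is so small that the
intervals $[\xi_i-\nu,\xi_i+\nu]$ are disjoint and $8\nu\max_i|\alpha_i|<1$.
This $G$ is piecewise polynomial, of class $C^1$ on $\R$ and of class $C^2$ off
the points $\xi_i$. Differentiation gives $|G'-1|\le8\nu\max_i|\alpha_i|$ and
$G''(\xi_i\pm)=\pm2\alpha_i$, and $G'=1$ at each $\xi_i$ and outside a bounded
set. Hence $g=G''/G'$, with suitable values at the points $\xi_i$, is admissible
and satisfies \eqref{G}.
\end{rem}

\section{Discussion of Theorems~\ref{T3} and~\ref{T4}}\label{Disc}

The exponent in Theorem~\ref{T4} is best possible in general. It is shown in
\cite{MGY23} that for a class of equations which includes $\mu=1_{[0,\infty)}$
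and $\sigma=1$, no method based on $W$ at $n$ fixed times has an $L_1$-error of
smaller order than $n^{-3/4}$. Consequently the exponent in \eqref{rate34}
cannot be increased either.

The condition $\sigma(\xi_i)\ne0$ enters our proof of Theorem~\ref{T4} only
through the existence of an admissible $g$. It serves to remove the jumps of
$\mu$ and plays no role in the analysis of the scheme.

\begin{ex}
The coefficients of $dX_t=dt+|X_t|\,dW_t$ satisfy (B1) and (B2), so
Theorem~\ref{T3} gives the rate $3/4$ for every $x_0\in\R$. The results of
\cite{MGY} do not apply, because $\sigma$ vanishes at its kink.
\end{ex}

\section{Proof of Theorem~\ref{T3}}\label{Proofs}

Assume (B1) and (B2). Then $\mu$ and $\sigma$ grow at most linearly, and
$\delta_\mu$ and $\delta_\sigma$ are bounded Borel functions. We suppress the
index $n$ and write
\[
Y=\Xh_n,\qquad \ut=\lfloor nt\rfloor/n,\qquad \ot=\ut+1/n.
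\]
By \eqref{scheme} we have $dY_t=a_t\,dt+b_t\,dW_t$ with
\[
a_t=\mu(Y_\ut),\qquad
b_t=\sigma(Y_\ut)+(\sigma\delta_\sigma)(Y_\ut)\,(W_t-W_\ut).
\]
Section~\ref{S1} collects routine properties of $Y$. Section~\ref{S2} contains
the main step, Proposition~\ref{key}. Section~\ref{S3} concludes with Gronwall's
inequality.

\subsection{$L_p$-estimates and an integration by parts formula}\label{S1}

\begin{lemma}\label{basic}
The following estimates hold.
\begin{itemize}
\item[(i)] $\|Y\|_\infty+\|a\|_\infty+\|b\|_\infty=O(1)$.
\item[(ii)] $Y_t-Y_\ut=\sigma(Y_\ut)(W_t-W_\ut)+O(n^{-1})$. In particular,
$Y_t-Y_\ut=O(n^{-1/2})$.
\item[(iii)] If $H$ is progressively measurable with bounded paths and
$H_t=O(n^{-\gamma})$, then
\[
\sup_{t\le1}\Bigl|\int_0^tH_s\,dY_s\Bigr|=O(n^{-\gamma}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $p\ge2$ and $m(t)=\|\sup_{s\le t}|Y_s|\|_{L_p}^2$. On $[i/n,(i+1)/n]$ we
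have $|Y|\le c\,(1+|Y_{i/n}|)(1+\|W\|_\infty^2)$, so $m(1)$ is finite for each
$n$. Moreover,
\begin{equation}\label{ab}
|a_t|+|b_t|\le c\,(1+|Y_\ut|)\,(1+|W_t-W_\ut|),
\end{equation}
and the two random factors are independent. Hence (F1) yields
$m(t)\le c+c\int_0^tm(s)\,ds$, and Gronwall's inequality gives
$\|Y\|_\infty=O(1)$. Together with \eqref{ab} and
$|W_t-W_\ut|\le2\|W\|_\infty$ this proves (i). Part (ii) follows from
\eqref{scheme}, (i) and $W_t-W_\ut=O(n^{-1/2})$. Part (iii) follows from (i) and
(F1) with $u=Ha$ and $v=Hb$.
\end{proof}

The next identity turns a time integral of increments into a stochastic integral
whose integrand is of order $1/n$.

\begin{lemma}\label{parts}
Let $S$ be a continuous semimartingale and let $\psi\colon\R\to\R$ be a bounded
Borel function. Then, almost surely, for all $t\in[0,1]$,
\[
\int_0^t\psi(Y_\us)\,(S_s-S_\us)\,ds
=\int_0^t\psi(Y_\us)\,(\os-s)\,dS_s-\psi(Y_\ut)\,(\ot-t)\,(S_t-S_\ut).
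\]
The last term is zero for $t=1$.
\end{lemma}

\begin{proof}
For $t\in[i/n,(i+1)/n]$ the product rule gives
\[
\int_{i/n}^t(S_s-S_{i/n})\,ds
=\int_{i/n}^t\bigl(\tfrac{i+1}n-s\bigr)\,dS_s
-\bigl(\tfrac{i+1}n-t\bigr)(S_t-S_{i/n}),
\]
where the last term vanishes at $t=(i+1)/n$. Multiply by the
$\F_{i/n}$-measurable factor $\psi(Y_{i/n})$ and sum over the grid intervals.
\end{proof}

\subsection{Overshoot estimates for the quasi-Milstein scheme}\label{S2}

The overshoot over a level $\xi\in\R$ of a move from $x$ to $y$ is
\begin{equation}\label{over}
\rho_\xi(x,y)=1_{\{x\le\xi\}}\,(y-\xi)^++1_{\{x\ge\xi\}}\,(\xi-y)^+.
\end{equation}
It equals $|y-\xi|$ if $\xi$ lies in the closed interval with endpoints $x$ and
$y$, and it is zero otherwise. It controls the Taylor remainder
\[
T_f(x,y)=f(y)-f(x)-\delta_f(x)\,(y-x).
\]

\begin{lemma}\label{taylor}
There is $c<\infty$ such that for $f\in\{\mu,\sigma\}$ and all $x,y\in\R$,
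\[
|T_f(x,y)|\le c\,(y-x)^2+c\sum_{\xi\in E_f}\rho_\xi(x,y).
\]
\end{lemma}

\begin{proof}
Among the points of $E_f\cup\{y\}$ in the closed interval with endpoints $x$ and
$y$, let $z$ be the one closest to $x$. If $z=x$, then $T_f(x,z)=0$. Otherwise
$x$ and all points strictly between $x$ and $z$ lie in one component of
$\R\setminus E_f$, and the mean value theorem and (B2) give
$|T_f(x,z)|\le c\,(z-x)^2\le c\,(y-x)^2$. By (B1),
$|T_f(x,y)-T_f(x,z)|\le c\,|y-z|$. Finally, either $z=y$, or $z\in E_f$ and
$|y-z|=\rho_z(x,y)$.
\end{proof}

\begin{prop}\label{key}
For every $\xi\in\R$,
\[
\int_0^1\rho_\xi(Y_\ut,Y_t)\,dt=O(n^{-1})\qquad\text{and}\qquad
\int_0^1\rho_\xi(Y_\ut,Y_t)^2\,dt=O(n^{-3/2}).
\]
\end{prop}

\begin{proof}
We treat the first summand in \eqref{over}. The same argument with $-Y$ and
$-\xi$ in place of $Y$ and $\xi$ handles the second. Put
\[
S_t=(Y_t-\xi)^+,\qquad R_t=1_{\{Y_\ut\le\xi\}}\,S_t,\qquad
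w_t=1_{\{Y_\ut\le\xi\}}\,(\ot-t).
\]
Then $0\le w_t\le1/n$ and $0\le R_t\le|Y_t-Y_\ut|=O(n^{-1/2})$. By (F2), $S$ is
a continuous semimartingale, and hence so is $S^3$. Since $S_\ut=0$ on
$\{Y_\ut\le\xi\}$, Lemma~\ref{parts} with $\psi=1_{(-\infty,\xi]}$ gives
\begin{equation}\label{id}
\int_0^1R_t\,dt=\int_0^1w_t\,dS_t,\qquad
\int_0^1R_t^3\,dt=\int_0^1w_t\,d(S_t^3).
\end{equation}

\emph{The first power.} As $1/n-w_t\ge0$, we obtain from \eqref{id} and (F2)
that
\begin{align*}
0\le\int_0^1R_t\,dt
&=\frac{S_1-S_0}n-\int_0^1\Bigl(\frac1n-w_t\Bigr)\,dS_t\\
&\le\frac{2\|Y\|_\infty}n
-\int_0^1\Bigl(\frac1n-w_t\Bigr)\,1_{\{Y_t>\xi\}}\,dY_t.
\end{align*}
By Lemma~\ref{basic}(i),(iii) it follows that
\begin{equation}\label{first}
\int_0^1R_t\,dt=O(n^{-1}).
\end{equation}

\emph{The third power.} The function $y\mapsto((y-\xi)^+)^3$ is of class $C^2$,
so (F3) gives $d(S_t^3)=3S_t^2\,dY_t+3S_tb_t^2\,dt$. Hence, by \eqref{id},
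\[
\int_0^1R_t^3\,dt
=3\int_0^1(\ot-t)\,R_t^2\,dY_t+3\int_0^1(\ot-t)\,b_t^2\,R_t\,dt.
\]
The first integral on the right is $O(n^{-2})$ by Lemma~\ref{basic}(iii),
because $(\ot-t)R_t^2=O(n^{-2})$. The second lies between $0$ and
$n^{-1}\|b\|_\infty^2\int_0^1R_t\,dt$, which is $O(n^{-2})$ by
Lemma~\ref{basic}(i) and \eqref{first}. Thus
\begin{equation}\label{third}
\int_0^1R_t^3\,dt=O(n^{-2}).
\end{equation}

\emph{The second power.} By the Cauchy--Schwarz inequality, \eqref{first} and
\eqref{third},
\[
\int_0^1R_t^2\,dt\le\Bigl(\int_0^1R_t\,dt\Bigr)^{1/2}
\Bigl(\int_0^1R_t^3\,dt\Bigr)^{1/2}=O(n^{-3/2}).\qedhere
\]
\end{proof}

\subsection{Proof of the error bounds \eqref{rate34} and \eqref{rate1}}\label{S3}

Put $\gamma=1$ if $E_\sigma=\emptyset$ and $\gamma=3/4$ otherwise.
Lemma~\ref{taylor}, Lemma~\ref{basic}(ii) and Proposition~\ref{key} yield
\begin{equation}\label{rem}
\int_0^1|T_\mu(Y_\ut,Y_t)|\,dt=O(n^{-1}),\qquad
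\int_0^1T_\sigma(Y_\ut,Y_t)^2\,dt=O(n^{-2\gamma}).
\end{equation}
We decompose the error as
\begin{equation}\label{dec}
X_t-Y_t=\int_0^t\bigl(\mu(X_s)-\mu(Y_s)\bigr)\,ds
+\int_0^t\bigl(\sigma(X_s)-\sigma(Y_s)\bigr)\,dW_s+A_t+B_t,
\end{equation}
where
\[
A_t=\int_0^t\bigl(\mu(Y_s)-a_s\bigr)\,ds,\qquad
B_t=\int_0^t\bigl(\sigma(Y_s)-b_s\bigr)\,dW_s.
\]

The integrand of $A$ equals $T_\mu(Y_\us,Y_s)+\delta_\mu(Y_\us)(Y_s-Y_\us)$.
Lemma~\ref{parts} with $S=Y$ and $\psi=\delta_\mu$ therefore gives
\[
\|A\|_\infty\le\int_0^1|T_\mu(Y_\us,Y_s)|\,ds
+\sup_{t\le1}\Bigl|\int_0^t\delta_\mu(Y_\us)\,(\os-s)\,dY_s\Bigr|
+\frac2n\,\|\delta_\mu\|_\infty\|Y\|_\infty.
\]
By \eqref{rem} and Lemma~\ref{basic}(i),(iii) we get $\|A\|_\infty=O(n^{-1})$.

The integrand of $B$ equals
\[
T_\sigma(Y_\us,Y_s)
+\delta_\sigma(Y_\us)\,\bigl(Y_s-Y_\us-\sigma(Y_\us)(W_s-W_\us)\bigr),
\]
and the second summand is $O(n^{-1})$ by Lemma~\ref{basic}(ii). So \eqref{rem}
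implies $\int_0^1(\sigma(Y_s)-b_s)^2\,ds=O(n^{-2\gamma})$, and the first
inequality in (F1) gives $\|B\|_\infty=O(n^{-\gamma})$.

Now let $p\ge2$ and $e(t)=\|\sup_{s\le t}|X_s-Y_s|\|_{L_p}^2$. By \eqref{mom}
and Lemma~\ref{basic}(i), $e(1)$ is finite. From \eqref{dec}, (F1), (B1) and the
bounds for $A$ and $B$ we obtain
\[
e(t)\le c\,n^{-2\gamma}+c\int_0^te(s)\,ds,\qquad t\in[0,1].
\]
Gronwall's inequality yields $e(1)\le c\,n^{-2\gamma}$. The case $p\in[1,2)$
follows from the case $p=2$. This proves Theorem~\ref{T3}.\qed

\section{Proof of Lemma~\ref{trans}}\label{Lem}

We use repeatedly that a product of bounded Lipschitz continuous functions is
bounded and Lipschitz continuous.

The function $g$ is bounded and has bounded support. By \eqref{G}, $G'$ is
therefore Lipschitz continuous, bounded, bounded away from zero, and constant
near $-\infty$ and near $+\infty$. Hence $G$ is a bijection of $\R$, its inverse
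is Lipschitz continuous, and $(G^{-1})'=1/(G'\circ G^{-1})$ is bounded and
Lipschitz continuous. Off a finite set we have $G''=gG'$, so $G'\in\Pc$.

The space $\Pc$ has the following two stability properties.
\begin{itemize}
\item[(a)] If $f_1,f_2\in\Pc$ and $f_1$ is constant on each of the intervals
$(-\infty,-r)$ and $(r,\infty)$ for some $r>0$, then $f_1f_2\in\Pc$. To see
this, remove $\pm r$ and the exceptional points of $f_1$ and $f_2$ from $\R$. On
each bounded component of the remaining set, $f_1,f_2,f_1',f_2'$ are bounded and
Lipschitz continuous. On each unbounded component, $f_1f_2$ is a constant
multiple of $f_2$.
\item[(b)] If $f\in\Pc$ with exceptional set $E$, then $f\circ G^{-1}\in\Pc$
with exceptional set $G(E)$, because its derivative off $G(E)$ is
$(f'\circ G^{-1})\cdot(G^{-1})'$.
\end{itemize}
By (a), the functions $g\sigma$, $(g\sigma)\sigma$,
$G'\cdot(\mu+\frac12g\sigma^2)$ and $G'\sigma$ belong to $\Pc$. By (b), so do
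$\widetilde\mu$ and $\widetilde\sigma$, which gives (B2). Both functions are
continuous, by the admissibility of $g$ and by (A2). A continuous function with
a bounded derivative off a finite set is Lipschitz continuous, which gives
(B1).\qed

\end{document}
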